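\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

\begin{document}

\title{\textbf{Rational and Logarithmic Forms of the Gauge Anomaly in $N=1$ Superspace}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The descent equations for the gauge anomaly in four dimensional $N=1$ superspace are solved off-shell and in closed form. The anomaly admits a representative which is rational in $e^\phi$ and regular for every hermitian vector superfield $\phi$. Such a representative necessarily breaks rigid gauge invariance: for $SU(N)$, $N\geq3$, a differential field containing $e^\phi$ carries a rigidly invariant representative if and only if it contains $\phi$ itself.
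\end{abstract}

\newpage

\section{Introduction}

In the algebraic approach to renormalization, a gauge anomaly is a local functional $\A$ of ghost number one which obeys
\begin{equation}
s\,\A=0\;,\qquad \A\neq s\,\Gamma\;, \label{wz}
\end{equation}
where $s$ is the BRS operator and $\Gamma$ is any local counterterm. The functionals $\A+s\Gamma$ describe the same anomaly and will be called its representatives. In ordinary Yang-Mills theory there is a representative with only two terms. In $N=1$ superspace the vector superfield $\phi$ has no dimension, so that $\A$ and $\Gamma$ may contain arbitrary power series in $\phi$. One then has to ask which functions of $\phi$ are really needed.

Piguet and Sibold \cite{ps} established the existence and uniqueness of the anomaly as a power series (see also \cite{piguet}). Ferrara, Girardello, Piguet and Stora \cite{fgps} proved that it cannot be a polynomial in the superconnections and their derivatives. The exact expressions known to us all contain an integral over a path from $1$ to $e^\phi$, usually $e^{\tau\phi}$ \cite{homotopy,mo,oosy}. Gates, Grisaru and Penati \cite{ggp} argued that $\phi$ should enter only through $e^\phi$, and used the path $1+\tau(e^\phi-1)$ (see also \cite{ggkps}). Their integrand is rational in $e^\phi$, but the integral over $\tau$ remains.

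Vilar, Sorella and Sasaki \cite{vss} took a different route. They wrote the spinor derivatives as BRS commutators and collected the superspace descent equations into a single equation, derived from a zero curvature condition. Their operator algebra is used up to dimension two, where it closes on-shell or with the help of an external field. It reduces the anomaly to a solution of
\begin{equation}
s\,\Omega^4=\frac15\Tr\left(c^5-\ov c^{\,5}\right), \label{bottom}
\end{equation}
$c$ and $\ov c$ being the chiral and antichiral ghosts. A closed form of $\Omega^4$ was left open there, and the anomaly was written out to second order in $\phi$.

Our purpose is to solve these equations exactly and to determine which functions of $\phi$ the anomaly requires. The gauge group is $SU(N)$ with $N\geq3$, these being the simple Lie algebras with a symmetric cubic invariant. We put $g=e^\phi$ and denote by $\Delta_m$ the determinant of the upper left $m\times m$ block of $g$. With the definitions of Section II, the results are the following.

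\begin{enumerate}
\item There is a zero curvature formulation which holds off-shell, with no external fields and no bound on the dimension. Its descent equation, including (\ref{bottom}), has an explicit solution with finitely many terms and no parametric integral.

\item Let $L=S(U(n_1)\times\dots\times U(n_q))$, with $n_1+\dots+n_q=N$. If all $n_a\leq2$, the anomaly has a representative which is invariant under rigid $L$ transformations and whose coefficients are polynomials in the entries of $g$ and in
\[
\Delta_{n_1}^{-1}\;,\quad \Delta_{n_1+n_2}^{-1}\;,\quad\dots\;,\quad \Delta_{N-n_q}^{-1}\;.
\]
These denominators never vanish for hermitian $\phi$. If some $n_a\geq3$, no $L$-invariant representative has rational, or even algebraic, coefficients.

\item Let $\mathcal K$ be a differential field of functions containing the entries of $g$. An $SU(N)$-invariant representative with coefficients in $\mathcal K$ exists if and only if $\mathcal K$ contains the entries of $\phi=\log g$. It can be chosen of first degree in $\phi$ over the rational functions of $g$.
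\end{enumerate}

For $SU(3)$, for instance, it suffices to invert the single matrix element $g_{11}$, and the subgroup $U(2)$ stays manifest. The obstruction of \cite{fgps} is therefore removed by very mild denominators if rigid invariance is relaxed. If rigid invariance is kept, it extends from polynomials to all algebraic functions.

Several of our tools come from earlier work. The relation between full superspace integrals and three-forms is known from the theory of super $p$-forms and of the super Chern-Simons form \cite{forms}, and superspace descent equations appear already in \cite{homotopy}. The identity of Section III is the standard gauge variation of the Chern-Simons form \cite{zumino}. The Gauss decomposition was used to make the two dimensional Wess-Zumino term local in \cite{gmmos}, and to compute Bott-Chern forms by Takhtajan \cite{takhtajan}, whose paper contains the four-form (\ref{Brat}) for blocks of size one. Pure gauge superfields were used to build the supersymmetric Wess-Zumino action in \cite{nr}. The rational anomaly and the two impossibility statements in results 2 and 3 are, to our knowledge, new.

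Section II fixes the notations and defines the superspace differential. Section III collects the algebraic identities. Section IV gives the zero curvature formulation and a general formula for the anomaly. The rational representative is built in Section V. Section VI treats the invariant representatives and proves the impossibility statements, with the help of four appendices.

\section{General Notations and Superspace Differential}

The superfields $\phi$, $c$, $\ov c$ are traceless $N\times N$ matrices, with $\ov D_{\dot\alpha}c=D_\alpha\ov c=0$. The only nonzero anticommutator of the spinor derivatives is $\{D_\alpha,\ov D_{\dot\alpha}\}=\partial_{\alpha\dot\alpha}$. The operator $s$ anticommutes with them and acts as
\begin{equation}
sg=gc-\ov cg\;,\qquad sc=-c^2\;,\qquad s\ov c=-\ov c^{\,2}\;. \label{brs}
\end{equation}
For the superconnections $\varphi_\alpha=g^{-1}D_\alpha g$ and $\ov\varphi_{\dot\alpha}=g\ov D_{\dot\alpha}g^{-1}$ this gives
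\begin{equation}
s\varphi_\alpha=-D_\alpha c-\{c,\varphi_\alpha\}\;,\qquad
s\ov\varphi_{\dot\alpha}=-\ov D_{\dot\alpha}\ov c-\{\ov c,\ov\varphi_{\dot\alpha}\}\;. \label{brs2}
\end{equation}
A rigid transformation conjugates $\phi$, $c$ and $\ov c$ by one constant matrix.

Let $\mathcal O$ be the ring of complex formal power series in the entries of $\phi$. Let $\mathcal P\subset\mathcal O$ be the ring of polynomials in the entries of $g$. It contains the entries of $g^{-1}$, since $\det g=1$. A \emph{local functional} is an expression
\begin{equation}
\int d^4x\,d^2\theta\,d^2\ov\theta\;\sum_I f_I(\phi)\,M_I\;,\qquad f_I\in\mathcal O\;, \label{local}
\end{equation}
whose integrand is a Lorentz scalar of dimension two. The sum is finite, and the $M_I$ are monomials in the entries of $c$, $\ov c$ and of the derivatives of $g$, $c$, $\ov c$. We say that a functional has \emph{coefficients} in a given set if it can be written as in (\ref{local}) with all $f_I$ in that set.

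The words \emph{rational} and \emph{algebraic} refer to the dependence on the entries of $g$. A \emph{differential field} is a subfield $\mathcal K$ of the field of fractions of $\mathcal O$ which contains $\mathcal P$ and is stable under the derivatives
\[
\nabla_Xf(g)=\frac{d}{d\tau}f(ge^{\tau X})\Big|_{\tau=0}\;,\qquad X\in sl(N)\;.
\]
The rational functions form such a field, and so do the algebraic ones.

We use the global parameters of \cite{vss}. These are commuting spinors $e^\alpha$, $\ov e^{\dot\alpha}$ and an anticommuting vector $\wt e^{\alpha\dot\alpha}$, of dimensions $-\frac12,-\frac12,-1$, subject to
\begin{equation}
\begin{gathered}
e^\alpha e^\beta=\ov e^{\dot\alpha}\ov e^{\dot\beta}=\wt e^{\alpha\dot\alpha}\wt e^{\beta\dot\beta}=0\;,\\
e^\alpha\wt e^{\beta\dot\alpha}=-e^\beta\wt e^{\alpha\dot\alpha}\;,\qquad
\wt e^{\alpha\dot\alpha}\ov e^{\dot\beta}=-\wt e^{\alpha\dot\beta}\ov e^{\dot\alpha}\;.
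\end{gathered}\label{rel}
\end{equation}
The number of parameters in a term is its form degree. There is nothing above degree three. In degree three there is a single element $\nu$, defined by
\begin{equation}
e^\alpha\,\wt e^{\beta\dot\beta}\,\ov e^{\dot\alpha}=\epsilon^{\alpha\beta}\epsilon^{\dot\alpha\dot\beta}\,\nu\;,\qquad \epsilon^{12}=\epsilon^{\dot1\dot2}=1\;. \label{nu}
\end{equation}
For a form $\Psi=\nu\,\Psi_{\rm top}+(\text{lower degrees})$ we write
\[
\int\Psi=\int d^4x\,d^2\theta\,d^2\ov\theta\;\Psi_{\rm top}\;.
\]

A decomposition $D_\alpha=[\zeta_\alpha,s]$ cannot hold off-shell on all local expressions in $\phi,c,\ov c$. Indeed $\zeta_\alpha$ lowers the ghost number, so the commutator vanishes on every gauge invariant of ghost number zero, whereas $D_\alpha$ does not. We therefore do without $\zeta_\alpha$, and let the differential act on the parameters, as the torsion of superspace dictates. We define an odd derivation $d$ by
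\begin{equation}
df=\left(e^\alpha D_\alpha+\ov e^{\dot\alpha}\ov D_{\dot\alpha}+\wt e^{\alpha\dot\alpha}\partial_{\alpha\dot\alpha}\right)f\;,\qquad
de=d\ov e=0\;,\qquad d\wt e^{\alpha\dot\alpha}=-e^\alpha\ov e^{\dot\alpha}\;, \label{d}
\end{equation}
where $f$ is any superfield.

This definition respects (\ref{rel}). The differential of $e\wt e$ or $\wt e\,\ov e$ contains $ee$ or $\ov e\,\ov e$, and by (\ref{nu})
\[
d(\wt e^{\alpha\dot\alpha}\wt e^{\beta\dot\beta})=\left(-\epsilon^{\alpha\beta}\epsilon^{\dot\alpha\dot\beta}+\epsilon^{\beta\alpha}\epsilon^{\dot\beta\dot\alpha}\right)\nu=0\;.
\]
In $d^2f$, the term $e^\alpha\ov e^{\dot\alpha}\{D_\alpha,\ov D_{\dot\alpha}\}f$ cancels the term coming from $d\wt e$. Moreover, $d$ annihilates every product of two parameters, so the top component of $d\Psi$ is a total derivative. Letting $s$ annihilate the parameters, we obtain
\begin{equation}
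\wt d=s+d\;,\qquad \wt d^{\,2}=0\;,\qquad \int\wt d\,\Psi=-s\int\Psi\;. \label{stokes}
\end{equation}
These relations hold on all superfields, and no equation of motion is involved.

\section{Algebraic Relations}

For matrices $X,Y$ with anticommuting entries we set
\begin{equation}
\begin{aligned}
\omega(X)&=\tfrac15\Tr X^5\;,\\
\beta(X,Y)&=\Tr\left(-X^3Y-XY^3+\tfrac12XYXY\right)=-\beta(Y,X)\;,\\
p(X,Y)&=X^2Y-XYX+YX^2-YXY+Y^3\;.
\end{aligned}\label{defs}
\end{equation}
By the graded cyclicity of the trace, to first order in the odd matrices $x,y$,
\begin{equation}
\beta(X+x,Y+y)=\beta(X,Y)-\Tr x\,p(X,Y)+\Tr y\,p(Y,X)+\dots \label{var}
\end{equation}

Consider now any graded commutative algebra with a nilpotent differential $\dd$. Let $X$ and $X'$ be two connections related by
\[
X=b^{-1}X'b+Y\;,\qquad Y=b^{-1}\dd b\;.
\]
With $R=\dd X+X^2$, the Chern-Simons form is
\[
Q(X)=\Tr\left(2XR^2-X^3R\right)+\omega(X)\;.
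\]
Its gauge variation \cite{zumino} reads
\begin{equation}
Q(X)-Q(X')=\omega(Y)+\dd\Big[\beta(X,Y)+\Tr R\,(XY-YX)\Big]\;. \label{cs}
\end{equation}
Let us verify it in our conventions. From $\dd X=R-X^2$, $\dd R=RX-XR$ and $\dd Y=-Y^2$ one finds
\begin{align*}
\dd\beta(X,Y)&=\Tr\left(X^4Y-X^3Y^2-X^2YXY+X^2Y^3+Y^2XYX-XY^4\right)\\
&\qquad-\Tr R\,p(X,Y)\\
&=\omega(X)-\omega(X-Y)-\omega(Y)-\Tr R\,p(X,Y)\;,
\end{align*}
and
\[
\dd\Tr R(XY-YX)=\Tr\left[2YR^2+R\left(XY^2+Y^2X-2XYX\right)\right].
\]
In the sum, the terms linear in $R$ combine into $\Tr R\,[(X-Y)^3-X^3]$. Since $X'=b(X-Y)b^{-1}$ has curvature $bRb^{-1}$, eq.~(\ref{cs}) follows.

\section{The Off-Shell Zero Curvature Condition}

We introduce the one-forms
\begin{equation}
A=e^\alpha\varphi_\alpha+\wt e^{\alpha\dot\alpha}\,\ov D_{\dot\alpha}\varphi_\alpha\;,\qquad
\ov A=\ov e^{\dot\alpha}\ov\varphi_{\dot\alpha}+\wt e^{\alpha\dot\alpha}D_\alpha\ov\varphi_{\dot\alpha}\;,\qquad J=g^{-1}dg\;.
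\end{equation}
They satisfy $A=g^{-1}\ov Ag+J$. The $e$ and $\ov e$ components of this relation are the definitions of $\varphi$ and $\ov\varphi$. The $\wt e$ components of the two sides both equal
\[
g^{-1}\ov D_{\dot\alpha}D_\alpha g-g^{-1}(\ov D_{\dot\alpha}g)\,g^{-1}D_\alpha g\;.
\]
The curvatures $F=dA+A^2$ and $\ov F=d\ov A+\ov A^2$ are thus related by $F=g^{-1}\ov Fg$. Reading the terms with $\ov e$ from $F$ and those with $e$ from $\ov F$, we get
\begin{equation}
F=-\wt e^{\alpha\dot\alpha}\ov e^{\dot\beta}\;\ov D_{\dot\beta}\ov D_{\dot\alpha}\varphi_\alpha
-\wt e^{\alpha\dot\alpha}e^\beta\;g^{-1}\left(D_\beta D_\alpha\ov\varphi_{\dot\alpha}\right)g\;.
\end{equation}
The two components of $F$ are the usual chiral and antichiral field strengths.

Next we add the ghosts:
\[
\wt A=A+c\;,\qquad \wt{\ov A}=\ov A+\ov c\;,\qquad \wt J=J+j\;,\qquad j=c-g^{-1}\ov cg\;.
\]
Eq.~(\ref{brs2}) and its spinor derivatives give $sA=-dc-\{c,A\}$, and likewise for $\ov A$. Together with (\ref{brs}), this amounts to
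\begin{equation}
\wt d\wt A+\wt A^2=F\;,\qquad \wt d\,\wt{\ov A}+\wt{\ov A}{}^2=\ov F\;,\qquad
\wt A-g^{-1}\wt{\ov A}\,g=\wt J=g^{-1}\wt dg\;. \label{hor}
\end{equation}
The difference of the two generalized connections therefore obeys the zero curvature condition
\begin{equation}
\wt d\,\wt J+\wt J^2=0\;,
\end{equation}
identically in the fields.

\subsection{Descent Equations for the Gauge Anomaly}

From now on $\dd$ is the ordinary exterior derivative on a group manifold, and $\kappa=g^{-1}\dd g$. Let $B$ be a four-form on the group, with coefficients in $\mathcal O$, such that
\begin{equation}
\dd B=\omega(\kappa)\;. \label{B}
\end{equation}
We write $\wt B$ for the result of the substitution $\dd g\to\wt dg$ in $B$. By (\ref{hor}), the identity (\ref{cs}) applies with $X=\wt A$ and $Y=\wt J$. It gives all the descent equations at once, together with their solution:
\begin{equation}
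\wt d\,\wt\Omega=Q(\wt A)-Q(\wt{\ov A})\;,\qquad
\wt\Omega=\wt B+\beta(\wt A,\wt J)+\Tr F\left(\wt A\wt J-\wt J\wt A\right). \label{descent}
\end{equation}
In form degree zero this is eq.~(\ref{bottom}).

Let us look at degree three. Neither $A$ nor $dc$ contains $\ov e$, so a product with three such factors vanishes. The degree three part of $Q(\wt A)$ is then
\[
Q_3=-\Tr\left(c^2A+cAc+Ac^2\right)F\;.
\]
For $\chi=\Tr c\,(AF+FA)$, the rule $sF=Fc-cF$ gives
\[
s\chi=\Tr\left(c\,dc+dc\,c+c^2A+Ac^2\right)F\;.
\]
In both expressions $F$ may be replaced by $dA$, and we obtain
\[
Q_3+s\chi=\Tr\left(c\,dc+dc\,c-cAc\right)dA=d\,\Tr\left[\tfrac12cAcA-(c\,dc+dc\,c)A\right].
\]
The same holds for the barred quantities, with $\ov\chi=\Tr\ov c\,(\ov A\,\ov F+\ov F\,\ov A)$. Eqs.~(\ref{stokes}) and (\ref{descent}) now show that
\begin{equation}
\A_B=\int\left(\wt\Omega+\chi-\ov\chi\right)\qquad\text{obeys}\qquad s\A_B=0\;. \label{AB0}
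\end{equation}
Only ghost number one contributes to the integral. Using (\ref{var}) and $g^{-1}\ov Ag=A-J$, we find
\begin{equation}
\A_B=\int\Tr\Big[(c+g^{-1}\ov cg)(JF+FJ)-c\,p(A,J)+j\,p(J,A)\Big]+\int\wt B\;. \label{AB}
\end{equation}
The first integral is rigidly invariant and has polynomial coefficients. Any other function of $\phi$ enters through $B$ alone.

Two solutions of (\ref{B}) differ by an exact form $\dd B_3$, by the Poincar\'e lemma. The corresponding functionals differ by $-s\int\wt B_3$, so all the $\A_B$ lie in one cohomology class. Appendices A and B prove that this class is not trivial.

By the uniqueness theorem of \cite{ps}, the rigidly invariant solutions of $s\A=0$ for a simple gauge group span at most one dimension modulo trivial ones. Since $B$ can be chosen invariant (Section VI), $\A_B$ is the supersymmetric gauge anomaly, up to normalization. We use \cite{ps} only for this identification. In what follows, a representative is any functional $\A_B+s\Gamma$ with $\Gamma$ of the form (\ref{local}).

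\section{The Rational Form of the Anomaly}

Divide the matrices into blocks of sizes $n_1,\dots,n_q$, with all $n_a\leq2$. Gauss elimination gives a unique factorization
\begin{equation}
g=l\,r\;,
\end{equation}
where $r$ is block upper triangular, and $l$ is block lower triangular with unit diagonal blocks. Put $m_a=n_1+\dots+n_a$. The $a$-th diagonal block of $r$ has determinant $\Delta_{m_a}/\Delta_{m_{a-1}}$, with $\Delta_0=\Delta_N=1$, and the elimination inverts only these blocks. Hence the entries of $r$ and $r^{-1}$ lie in
\begin{equation}
\mathcal P\left[\Delta_{m_1}^{-1},\dots,\Delta_{m_{q-1}}^{-1}\right]. \label{ring}
\end{equation}
Let $X_+$ be the block upper triangular part of a matrix $X$, diagonal blocks included. Define
\begin{equation}
\Pi X=r^{-1}\left(rXr^{-1}\right)_+r\;.
\end{equation}
From $r\kappa r^{-1}=l^{-1}\dd l+\dd r\,r^{-1}$ we see that $\Pi\kappa=r^{-1}\dd r$.

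The flat connections $\kappa$ and $l^{-1}\dd l$ are related by the gauge transformation $r$. Eq.~(\ref{cs}) then gives
\[
\omega(\kappa)=\omega(l^{-1}\dd l)+\omega(r^{-1}\dd r)+\dd\beta(\kappa,\Pi\kappa)\;.
\]
The first term on the right vanishes, because $l^{-1}\dd l$ is strictly triangular. The second is a sum over the diagonal blocks. Each block has at most four anticommuting entries, so its fifth power is zero. Therefore
\begin{equation}
B_{\rm rat}=\beta(\kappa,\Pi\kappa) \label{Brat}
\end{equation}
solves (\ref{B}).

Inserting it in (\ref{descent}), we obtain the exact solution of (\ref{bottom}),
\begin{equation}
\Omega^4=\beta(c,j)+\beta(j,\Pi j)\;,\qquad j=c-e^{-\phi}\,\ov c\,e^{\phi}\;.
\end{equation}
From (\ref{AB}) and (\ref{var}), the anomaly is
\begin{equation}
\boxed{
\begin{aligned}
\A_{\rm rat}=\int\Tr\Big[&(c+g^{-1}\ov cg)(JF+FJ)-c\,p(A,J)+j\,p(J,A)\\
&-j\,p(J,\Pi J)+(\Pi j)\,p(\Pi J,J)\Big]\;.
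\end{aligned}}\label{Arat}
\end{equation}
Its coefficients lie in the ring (\ref{ring}). For hermitian $\phi$ the matrix $g$ is positive definite, so that all $\Delta_m$ are positive. The expression is thus regular on the whole space of physical configurations.

Conjugation by a constant block diagonal matrix preserves both the factorization and the operation $X\to X_+$. Hence (\ref{Arat}) is $L$-invariant. This proves result 1 and the first half of result 2.

As an example, take $SU(3)$ with blocks of sizes $1$ and $2$. Here
\begin{equation}
\Pi X=X-(1-E)XE\;,\qquad E_{ik}=\delta_{i1}\,\frac{g_{1k}}{g_{11}}\;,
\end{equation}
since $E=r^{-1}\,{\rm diag}(1,0,0)\,r$. The only denominator in (\ref{Arat}) is $g_{11}$.

\section{The Rigidly Invariant Anomaly}

An invariant solution of (\ref{B}) is obtained from the linear path of \cite{ggp}, which up to a scalar factor is $g_\tau=g+\tau$, with $0\leq\tau<\infty$. Put $\kappa_\tau=g_\tau^{-1}\dd g$. Then $\partial_\tau\kappa_\tau=\dd g_\tau^{-1}+[\kappa_\tau,g_\tau^{-1}]$ and $\dd(\kappa_\tau^4)=0$, so that
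\[
\partial_\tau\,\omega(\kappa_\tau)=\dd\Tr\left(g_\tau^{-1}\kappa_\tau^4\right).
\]
Since $\kappa_\tau\to0$ at infinity, the invariant form
\[
B_{\log}=-\int_0^\infty d\tau\,\Tr\left(g_\tau^{-1}\kappa_\tau^4\right)
\]
solves (\ref{B}). It is analytic as long as no eigenvalue of $g$ lies in $(-\infty,0]$.

The integral can be done by residues. In terms of the eigenvalues $t_i=e^{\phi_i}$ of $g$, taken for the moment to be distinct,
\begin{equation}
B_{\log}=\sum_i\mathop{\rm Res}_{z=t_i}\;\log z\;\Tr\left[\frac1{z-g}\left(\frac1{z-g}\,\dd g\right)^{4}\right]. \label{Blog}
\end{equation}
Near $t_i$ we write $\log z=\phi_i+\log(z/t_i)$. The Taylor coefficients of the second term are multiples of powers of $t_i^{-1}$. In the first term $\phi_i=\Tr(\phi P_i)$, where
\[
P_i=\prod_{k\neq i}\frac{g-t_k}{t_i-t_k}\;,\qquad \frac1{z-g}=\sum_i\frac{P_i}{z-t_i}\;.
\]
It follows that
\begin{equation}
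B_{\log}=\Tr(\phi\,\rho)+\rho_0\;. \label{linear}
\end{equation}
The coefficients of the forms $\rho$ and $\rho_0$ are polynomials in $g$, $t_i^{\pm1}$ and $(t_i-t_k)^{-1}$, symmetric in the $t_i$. They therefore lie in $\mathcal P[\Disc^{-1}]$, where $\Disc=\prod_{i<k}(t_i-t_k)^2$. The poles cancel in the sum (\ref{linear}), which is analytic.

With $B=B_{\log}$, eq.~(\ref{AB}) is an invariant representative of first degree in $\phi$. This proves the sufficiency in result 3.

\subsection{Transcendental Character of the Invariant Anomaly}

We now show that no invariant counterterm removes the logarithm. The method is to reconstruct $\phi$ from the coefficients of the anomaly by derivatives and rational operations.

Let $\mathcal C$ be the algebra generated by $\mathcal O$ and the undifferentiated ghosts. Appendix A assigns to each local functional $\A$ of ghost number one an element $H\in\mathcal C$ of ghost number five, with the following properties.
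\begin{enumerate}
\item[(a)] The map $\A\to H$ is linear and commutes with rigid transformations. If $\A$ has coefficients in a differential field $\mathcal K$, so does $H$.
\item[(b)] $H$ vanishes for $\ov c=0$, and also for $c=0$.
\item[(c)] If $s\A=0$, there are a unique number $k$ and some $C\in\mathcal C$ with
\begin{equation}
H=k\,\omega(c)+sC\;. \label{Hk}
\end{equation}
If $\A=s\Gamma$, then $k=0$.
\end{enumerate}
Appendix B shows that $k\neq0$ for $\A_B$, and hence for every representative.

Let $\A$ be an invariant representative with coefficients in $\mathcal K$. Averaging over $SU(N)$, order by order in $\phi$, we may take $C$ invariant as well. Nothing is assumed about the coefficients of $C$.

Take $\phi$ diagonal and regard $t=e^\phi$ as a parameter, with $st=0$. Let $\xi$ and $\eta$ be two traceless odd matrices supported in the upper left $3\times3$ block, with $s\xi=-\xi^2$ and $s\eta=-\eta^2$. For an invariant element $f(g,c,\ov c)$ of $\mathcal C$ we put
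\begin{equation}
f^\sharp(\xi,\eta)=f\left(t,\;t^{-1}\xi t-\eta,\;\xi-\eta\right).
\end{equation}
This map commutes with $s$. To see it, set $\xi=a^{-1}\dd a$ and $\eta=b^{-1}\dd b$, with $a,b\in SL(3)$. The quantities
\[
g=btb^{-1}\;,\qquad c=b\,(t^{-1}\xi t-\eta)\,b^{-1}\;,\qquad \ov c=b\,(\xi-\eta)\,b^{-1}
\]
obey (\ref{brs}) with $s=\dd$, and the conjugation by $b$ drops out of an invariant $f$.

We call a polynomial in $\xi,\eta$ \emph{basic} if it is unchanged when both are conjugated by the same diagonal matrix, and when both are shifted by the same traceless diagonal odd matrix. Every $f^\sharp$ is basic, and $s$ preserves this property.

In Appendix C we construct a linear functional $\ell$ on the basic quartic polynomials in $\eta$ alone. It vanishes on the $s$-variations of basic cubic polynomials. Moreover, if $B'(g,\kappa)$ is an invariant four-form with $\dd B'=k'\omega(\kappa)$, then
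\begin{equation}
\ell\left(B'(t,\,t^{-1}\eta t-\eta)\right)=k'\,\psi(\phi)\;, \label{period}
\end{equation}
where, with $\phi_{ik}=\phi_i-\phi_k$,
\begin{equation}
\psi=12\,(\phi_{12}-\sinh\phi_{12})+4\,(\cosh\phi_{12}-1)(\sinh\phi_{13}-\sinh\phi_{23})\;. \label{psi}
\end{equation}

For $\ov c=0$, the algebra $(\mathcal C,s)$ becomes the algebra of forms on the group, with $c=\kappa$. For $c=0$ the same is true, with $\ov c=-g\kappa g^{-1}$. By (b) and (\ref{Hk}), the form $C|_{\ov c=0}$ has $k'=-k$, while $C|_{c=0}$ has $k'=0$. In $C^\sharp$ these two cases correspond to $\xi=\eta$ and to $\xi=t\eta t^{-1}$. Eq.~(\ref{period}) thus gives
\begin{equation}
k\,\psi=\ell\left(C^\sharp(t\eta t^{-1},\eta)-C^\sharp(\eta,\eta)\right). \label{diff}
\end{equation}

The right hand side depends on $C$ only through $sC$. Indeed, let us decompose $C^\sharp=\sum_\mu C^\sharp_\mu$ according to the total weight $\mu$ of the factors $\xi$, so that
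\[
C^\sharp_\mu(t\xi t^{-1},\eta)=t^\mu\,C^\sharp_\mu(\xi,\eta)\;.
\]
Here $\mu$ runs over finitely many sums of roots of $sl(3)$, and $t^\mu$ is a monomial in the $t_i/t_k$. Each component is basic, and $s$ preserves the weight.

For $\mu\neq0$, choose a diagonal $h\in sl(3)$ with $\mu(h)=-1$. Let $\iota_\mu$ be the odd derivation with $\iota_\mu\xi=h$ and $\iota_\mu\eta=0$. It maps basic polynomials to basic ones. Since $\{s,\iota_\mu\}\xi=-[h,\xi]$, we have
\[
C^\sharp_\mu=s\,\iota_\mu C^\sharp_\mu+\iota_\mu\,sC^\sharp_\mu\;.
\]
At $\xi=\eta$ the first term is annihilated by $\ell$. The weight $\mu=0$ cancels in (\ref{diff}). Using (\ref{Hk}), we arrive at
\begin{equation}
k\,\psi(\phi)=\sum_{\mu\neq0}(t^\mu-1)\;\ell\left(\iota_\mu\big(H-k\,\omega(c)\big)^\sharp_\mu\,\Big|_{\xi=\eta}\right). \label{key}
\end{equation}

The left hand side of (\ref{key}) is $12k\,\phi_{12}$ plus a Laurent polynomial in the $t_i$. The right hand side is a linear combination of $1$ and of the coefficients of $H$, with Laurent polynomials as factors. Since $k\neq0$, we can solve for $\phi_{12}$. The argument applies to any three indices, and $\sum_i\phi_i=0$. Hence, for diagonal $\phi$,
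\begin{equation}
\phi=M(t)\,H(\phi)+M_0(t)\;, \label{recon}
\end{equation}
where $H(\phi)$ is the vector of the coefficients of $H$. The linear map $M$ and the diagonal matrix $M_0$ are Laurent polynomials in $t$.

Appendix D extends (\ref{recon}) to arbitrary $\phi$, with $M$ and $M_0$ replaced by rational functions of $g$. By property (a), the entries of $\phi$ then belong to $\mathcal K$. This completes the proof of result 3. As the logarithm is not algebraic, no invariant representative has algebraic coefficients.

To complete result 2, suppose that some $n_a\geq3$ and that an $L$-invariant representative has algebraic coefficients. Restrict all the superfields to an $SU(3)$ subgroup inside that block. By (\ref{AB}), we get an $SU(3)$-invariant representative of the $SU(3)$ anomaly. Its coefficients are still algebraic (Appendix D), which we have just seen to be impossible.

Finally, a representative with polynomial coefficients stays polynomial when it is averaged over $SU(N)$. No such representative can exist, invariant or not, and we recover the theorem of \cite{fgps}. In particular, the single denominator found for $SU(3)$ cannot be dispensed with.

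\section{Conclusion}

Once the torsion of superspace is included in the differential, the zero curvature formulation of $N=1$ Yang-Mills theory holds off-shell. The gauge anomaly is then a polynomial expression plus the contribution of one four-form on the group. The Gauss decomposition makes this form rational in $e^\phi$, with no singularity on physical configurations. Among the block diagonal subgroups of $SU(N)$, a rational anomaly can preserve exactly those with blocks of size at most two. If the whole rigid group is to be preserved, the logarithm $\phi$ is unavoidable, and its first power suffices.

\appendix

\section{Appendix}

Here we construct $H$ and prove the properties (a), (b) and (c) of Section VI. We take
\[
D_\alpha=\frac{\partial}{\partial\theta^\alpha}+\tfrac12\ov\theta^{\dot\alpha}\partial_{\alpha\dot\alpha}\;,\qquad
\ov D_{\dot\alpha}=\frac{\partial}{\partial\ov\theta^{\dot\alpha}}+\tfrac12\theta^\alpha\partial_{\alpha\dot\alpha}\;.
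\]
With $\Theta^{\alpha\dot\alpha}=\theta^\alpha\ov\theta^{\dot\alpha}$, the chiral and antichiral coordinates are $y=x+\frac12\Theta$ and $\ov y=x-\frac12\Theta$.

Let $u(x)$ and $\ov u(x)$ be two independent scalar fields with values in $SL(N)$. We denote their exponential coordinates collectively by $X^a$, and work with formal power series in $X$. Put $U=u(y)$ and $\ov U=\ov u(\ov y)$, and substitute
\begin{equation}
g=\ov U^{-1}U\;,\qquad c=U^{-1}\delta U\;,\qquad \ov c=\ov U^{-1}\delta\ov U\;, \label{pure}
\end{equation}
where $\delta$ is the anticommuting variation of the fields $X^a(x)$. The chirality constraints hold, and $s$ becomes $\delta$.

After the integration over $\theta$ and $\ov\theta$, a local functional becomes the space-time integral of a Lorentz scalar with exactly four derivatives. This scalar is a polynomial in
\[
a_\mu=u^{-1}\partial_\mu u\;,\qquad \ov a_\mu=\ov u^{-1}\partial_\mu\ov u\;,\qquad \lambda=u^{-1}\delta u\;,\qquad \ov\lambda=\ov u^{-1}\delta\ov u
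\]
and their derivatives. Its coefficients are functions of $g_0=\ov u^{-1}u$. Since $\partial_\mu g_0=g_0(a_\mu-g_0^{-1}\ov a_\mu g_0)$, they arise from the original coefficients through sums, derivatives $\nabla$, and products with elements of $\mathcal P$. This remains true after integrations by parts.

The four derivatives are contracted either with two metrics or with one tensor $\epsilon^{\mu\nu\rho\sigma}$. We keep only the second kind of term. This is the part which is odd under reflections, so the operation commutes with $\delta$ and with integration by parts. In this part, derivatives of $a$ and $\ov a$ occur only antisymmetrized, and are eliminated by the Maurer-Cartan equations.

A functional $\Gamma$ of ghost number zero thus yields $\int\Lambda$, where $\Lambda$ is a four-form on $SL(N)\times SL(N)$ built from $g_0$, $a$ and $\ov a$. A functional $\A$ of ghost number one yields, after integration by parts,
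\[
\int\delta X^a\,\mathcal E_a\;,
\]
with uniquely determined four-forms $\mathcal E_a$. We define
\begin{equation}
H=\tfrac15\,\dd X^a\,\mathcal E_a\;.
\end{equation}
The substitution $g=\ov u^{-1}u$, $c=u^{-1}\dd u$, $\ov c=\ov u^{-1}\dd\ov u$ identifies $(\mathcal C,s)$ with a subcomplex of the forms on $SL(N)\times SL(N)$. Both $\Lambda$ and $H$ lie in this subcomplex. Property (a) is clear from the construction.

To prove (b), set $\ov u=1$ and $\delta\ov u=0$. The superfields then depend on $y$ only. The operators $D$ and $\ov D$ preserve the functions of $(y,\ov\theta)$, and such a function has zero integral over superspace. Thus $\A$ vanishes on these configurations. So does the restriction of $H$ to $\ov u=1$, which is $H|_{\ov c=0}$. The case $u=1$ is symmetric.

For (c), note that any four-form $\Lambda$ satisfies
\[
\delta\int\Lambda=\int\delta X^a\,\iota_a\dd\Lambda\;,
\]
where $\iota_a$ is the contraction with $\partial/\partial X^a$. For $\A=s\Gamma$ this gives $H=s\Lambda$, with $\Lambda\in\mathcal C$. If only $s\A=0$ is known, then $\int\delta X^a\mathcal E_a$ is $\delta$-closed. By Euler's identity, its part of degree $n$ in $(X,\delta X)$ is the variation of the corresponding part of $\frac1n\int X^a\mathcal E_a$. Hence $H$ is the exterior derivative of a four-form, not necessarily in $\mathcal C$, and $sH=0$.

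Finally, since $s\phi=c-\ov c+O(\phi)$, we may use $\phi$, $s\phi$ and $c$ as generators of $\mathcal C$. The first two form a BRS doublet. The cohomology of $\mathcal C$ is therefore that of the Lie algebra $sl(N)$, which in degree five is spanned by the nontrivial cocycle $\omega(c)$ \cite{ce}. This proves (c). It also shows that $k$ can be computed at $\phi=0$, $\ov c=c$, that is, on the configurations $\ov u=u$.

\section{Appendix}

In this appendix we show that $k\neq0$ for $\A_B$. On the configurations (\ref{pure}) one has $\wt A=U^{-1}\wt dU$ and $\wt{\ov A}=\ov U^{-1}\wt d\,\ov U$. Hence $F$, $\chi$ and $\ov\chi$ vanish, and
\[
\A_B=\int\wt\Omega\;,\qquad \wt d\,\wt\Omega=\omega(\wt A)-\omega(\wt{\ov A})\;.
\]

Set $\ov u=u$, so that $U=u(y)$ and $\ov U=u(y-\Theta)$. We first treat $y$ and $\Theta$ as independent commuting variables, and expand in $\Theta$. Then $\wt\Omega$ is a differential form in $(y,\Theta)$, whose coefficients are polynomials in $a(y)$, $\lambda(y)$ and their derivatives. At the end we substitute
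\[
\Theta^{\alpha\dot\alpha}=\theta^\alpha\ov\theta^{\dot\alpha}\;,\qquad
dy^{\alpha\dot\alpha}=\wt e^{\alpha\dot\alpha}+e^\alpha\ov\theta^{\dot\alpha}\;,\qquad
d\Theta^{\alpha\dot\alpha}=e^\alpha\ov\theta^{\dot\alpha}-\theta^\alpha\ov e^{\dot\alpha}\;,
\]
in accordance with (\ref{d}).

For $\Theta=d\Theta=0$ we have $\wt J=0$, and so $\wt\Omega=0$. If $K$ is the Poincar\'e homotopy operator of the scaling $\Theta\to\tau\Theta$, it follows that $\wt\Omega=\wt dK\wt\Omega+K\wt d\,\wt\Omega$. The form $\omega(\wt A)$ involves neither $\Theta$ nor $d\Theta$, and is annihilated by $K$. Therefore
\begin{equation}
\A_B=-\delta\int K\wt\Omega-\int K\omega(\wt{\ov A})\;. \label{hom}
\end{equation}
The functional $\int K\wt\Omega$ is Lorentz invariant and polynomial in $a$ and its derivatives. As in Appendix A, its variation contributes to $H$ the coboundary of a polynomial in $c$, and so does not affect $k$.

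For the second term, put $\vol(w)=w^{1\dot1}w^{1\dot2}w^{2\dot1}w^{2\dot2}$, and define $\varrho$ by $\varrho\,\vol(dx)=\Tr\lambda\,(a_\mu dx^\mu)^4$. The four-form part of $\omega(\wt{\ov A})$ is $\varrho(\ov y)\vol(d\ov y)$. Up to a sign, $K$ turns it into
\[
\int_0^1d\tau\;\varrho(y-\tau\Theta)\;\Theta^{\alpha\dot\alpha}\frac{\partial\vol}{\partial w^{\alpha\dot\alpha}}\;,\qquad
w^{\alpha\dot\alpha}=\wt e^{\alpha\dot\alpha}+(1-\tau)\,e^\alpha\ov\theta^{\dot\alpha}+\tau\,\theta^\alpha\ov e^{\dot\alpha}\;.
\]
The terms containing $\wt e^{2\dot2}$ are
\[
\left(\Theta^{1\dot1}w^{1\dot2}w^{2\dot1}-\Theta^{1\dot2}w^{1\dot1}w^{2\dot1}+\Theta^{2\dot1}w^{1\dot1}w^{1\dot2}\right)\wt e^{2\dot2}\;.
\]
By (\ref{nu}), only the coefficient of $e^1\ov e^{\dot1}$ in the bracket matters. Each of the three terms gives $\tau(1-\tau)\,\theta^1\theta^2\ov\theta^{\dot1}\ov\theta^{\dot2}\,\nu$. The other three components of $\wt e$ contribute equally, by the $SL(2)$ transformations which exchange the two values of a spinor index. Thus
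\[
\Theta^{\alpha\dot\alpha}\frac{\partial\vol}{\partial w^{\alpha\dot\alpha}}=12\,\tau(1-\tau)\;\theta^1\theta^2\ov\theta^{\dot1}\ov\theta^{\dot2}\;\nu\;.
\]
Normalize the superspace measure so that the integral of $\theta^1\theta^2\ov\theta^{\dot1}\ov\theta^{\dot2}f$ is $\int f\vol(dx)$. The last term of (\ref{hom}) is then $\pm2\int\Tr\lambda\,(a_\mu dx^\mu)^4$. Its five-form is $\pm2\,\omega(c)$, so that $|k|=2$. By property (c), $\A_B$ is not of the form $s\Gamma$.

\section{Appendix}

Here we define $\ell$ and prove (\ref{period}). A basic polynomial in $\eta$ contains only the six off-diagonal entries and has total weight zero. Put $\pi_{ik}=\eta_{ik}\eta_{ki}=-\pi_{ki}$, with no summation. The basic quartic polynomials have the basis
\[
v_1=\pi_{12}\pi_{13}\;,\qquad v_2=\pi_{21}\pi_{23}\;,\qquad v_3=\pi_{31}\pi_{32}\;.
\]
The cubic ones are spanned by $\eta_{12}\eta_{23}\eta_{31}$ and $\eta_{13}\eta_{32}\eta_{21}$. We have
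\[
s(\eta_{12}\eta_{23}\eta_{31})=-\pi_{13}\pi_{32}+\pi_{12}\pi_{13}-\pi_{12}\pi_{23}=v_1+v_2+v_3\;,
\]
and the exchange $2\leftrightarrow3$ gives the same result for the other monomial. The functional
\[
\ell(v_1)=1\;,\qquad \ell(v_2)=-1\;,\qquad \ell(v_3)=0
\]
therefore vanishes on these variations.

Let $B'$ be invariant, with $\dd B'=k'\omega(\kappa)$. We pull this equation back by $g=btb^{-1}$, where now both $b\in SL(3)$ and the diagonal matrix $\phi$ vary. Then
\[
\kappa=b\,(\dd\phi+\sigma)\,b^{-1}\;,\qquad \sigma=t^{-1}\eta t-\eta\;.
\]
The form $B'$ becomes $B'_0+\sum_i\dd\phi_i\,B'_i+\dots$, with basic coefficients and $B'_0=B'(t,\sigma)$. The terms linear in $\dd\phi$ give
\[
\sum_i\dd\phi_i\left(\frac{\partial B'_0}{\partial\phi_i}-sB'_i\right)=k'\,\Tr\left(\dd\phi\;\sigma^4\right).
\]

The matrix $\sigma$ is off-diagonal, and $\sigma_{ik}\sigma_{ki}=f_{ik}\pi_{ik}$ with $f_{ik}=2-2\cosh\phi_{ik}$. Summing over the closed paths of length four on three indices, we find
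\[
(\sigma^4)_{11}=2f_{12}f_{13}\,v_1-f_{12}f_{23}\,v_2-f_{13}f_{23}\,v_3\;,
\]
and the other two diagonal entries follow by permutation. Applying $\ell$, we get
\[
\dd\,\ell(B'_0)=k'f_{12}\Big[f_{13}\,(\dd\phi_{12}+\dd\phi_{13})+f_{23}\,(\dd\phi_{12}-\dd\phi_{23})\Big]\;.
\]
The right hand side equals $k'\dd\psi$, with $\psi$ given by (\ref{psi}). This is checked by differentiation, using $\phi_{13}=\phi_{12}+\phi_{23}$ and
\[
\sinh\phi_{12}\,(\sinh\phi_{13}-\sinh\phi_{23})=(\cosh\phi_{12}-1)(\cosh\phi_{13}+\cosh\phi_{23})\;.
\]
Both $B'_0$ and $\psi$ vanish at $\phi=0$, and (\ref{period}) follows.

\section{Appendix}

We first extend (\ref{recon}) to nondiagonal $\phi$. The vector $H(\phi)$ takes values in a finite dimensional representation of $SL(N)$ and depends covariantly on $\phi$. For diagonal $\phi$ it is invariant under the diagonal subgroup $T$, so we may compose $M$ with the projection onto the $T$-invariant vectors. Averaging (\ref{recon}) over the Weyl group then makes $M$ and $M_0$ covariant under the normalizer of $T$.

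For $g=btb^{-1}$ with distinct eigenvalues, put
\[
\widehat M(g)=b\circ M(t)\circ b^{-1}\;,\qquad \widehat M_0(g)=b\,M_0(t)\,b^{-1}\;,
\]
with $b$ acting in the appropriate representations. These expressions do not depend on the choice of diagonalization. Over the set $\Disc\neq0$, the map $(bT,t)\to btb^{-1}$ is an unramified Galois covering whose group is the Weyl group. Hence $\widehat M$ and $\widehat M_0$ are regular functions on that set, which means that their entries lie in $\mathcal P[\Disc^{-1}]$.

For large $n$, the expression
\[
\Disc^n\left(\phi-\widehat M(g)\,H(\phi)-\widehat M_0(g)\right)
\]
is then a covariant formal power series which vanishes for diagonal $\phi$. Each homogeneous part is a covariant polynomial vanishing on all diagonalizable matrices, and is therefore zero. This is the required extension.

We next show that an algebraic element $f\in\mathcal O$ stays algebraic on an $SL(3)$ block. As coordinates $x_i$ we use the entries of $g-1$, omitting one diagonal entry inside the block. The omitted entry is a rational function of the others, and the subgroup is obtained by setting some of the $x_i$ to zero.

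Let $x_1$ be one of these, and let $P(x,f)=0$, where the polynomial $P$ is nonzero and not divisible by $x_1$. Then $P|_{x_1=0}$ is a nonzero polynomial which annihilates $f|_{x_1=0}$. Repeating this step for each coordinate proves the claim. The same argument shows that the entries of $\phi$ are not all algebraic, since on diagonal matrices the first of them reduces to $\log t_1$.

\end{document}
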